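\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Loss-invariant hierarchy of genuine $n$-photon quantum non-Gaussian light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical loss is a principal obstacle to verifying that light has stellar rank at least $n$, that is, genuine $n$-photon quantum non-Gaussianity. For every $n$, we derive a closed-form criterion that involves only the normalized correlation functions up to $g^{(2n+1)}$. It holds for any number of modes, and its outcome does not depend on loss. An exact counterpart for $2n+1$ click detectors recognizes weakly noisy $n$-photon states at arbitrarily low transmission $T$. We prove that $2n$ detectors are not enough, and that certification takes on the order of $T^{-(2n+1)}$ runs as $T\to0$. The criterion attains this scaling, whereas the established click hierarchy needs $T^{-3n}$ runs even for ideal Fock states.
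\end{abstract}
\maketitle

Antibunching \cite{kimble} owes much of its usefulness to the fact that $g^{(2)}$ is unchanged by attenuation. A source can be shown to be nonclassical however little of its light is collected. Stronger properties have been harder to free from loss. Quantum non-Gaussianity, the incompatibility with all mixtures of Gaussian states, can be seen with two click detectors after Wigner negativity has vanished \cite{filip,jezek}, but imperfect photons pass that test only up to a finite attenuation \cite{depth}. Lachman, Straka, Hlou\v sek, Je\v zek and Filip \cite{lachman} refined this property into a hierarchy of genuine $n$-photon quantum non-Gaussianity, equivalent to the hierarchy of stellar ranks \cite{chabaud20,mehraban}. Their test compares the probabilities $P_s$ and $P_e$ of $n$-fold and $(n+1)$-fold coincidences on $n+1$ detectors. Its thresholds were computed numerically for one mode and checked by random sampling for two. For weak light they take the form $P_e\propto P_s^3$. Under attenuation $P_e$ falls as $T^{n+1}$ and $P_s^3$ as $T^{3n}$, so any excess photons eventually defeat the test.

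Later witnesses of stellar rank use fidelities \cite{chabaud21}, pairs of Fock probabilities \cite{fiurasek22}, quadrature moments \cite{provaznik} or values of the Wigner function \cite{hahn}. These quantities all change under loss. A calibrated efficiency can instead be built into the threshold \cite{checchinato,fiurasek25}, and Ref.~\cite{checchinato} names a loss-resistant hierarchy as a task for future work. The closest result to ours is due to Hotter \emph{et al.} \cite{hotter}, who proved that $\sqrt{g^{(3)}}+3\sqrt{g^{(2)}}<2$ implies quantum non-Gaussianity for any number of modes. That criterion is loss invariant, but it concerns only $n=1$ and is failed by all higher Fock states. We know of no loss-invariant criterion for any $n\ge2$.

In this Letter, we give one for every $n$ and convert it into an exact test for click detectors. We then show that its correlation order, its number of detectors and the scaling of its measurement time with loss are all optimal. Complete proofs are in the Supplementary information.

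The states to be rejected at order $n\geq1$ are
\begin{equation}
U_G\,|\widetilde\psi_{n-1}\rangle ,
\label{core}
\end{equation}
where $U_G$ is a Gaussian unitary on any finite number of modes and $|\widetilde\psi_{n-1}\rangle$ contains at most $n-1$ photons in total. Let $\mathcal S_{n-1}$ be the trace-norm closure of their mixtures. A state outside $\mathcal S_{n-1}$ is genuinely $n$-photon quantum non-Gaussian. We write $p_m$ for the probability of $m$ photons in all modes together, and
\begin{equation}
b_k=\sum_m\binom mk p_m,\qquad g^{(k)}=\frac{k!\,b_k}{b_1^k}.
\end{equation}
Thus $g^{(0)}=g^{(1)}=1$. Moments that appear in a statement are assumed finite. A channel of transmission $T$ maps $\rho$ to $\rho_T$ and $b_k$ to $T^kb_k$. For a sequence $x=(x_k)$ and a free parameter $t>0$, define
\begin{equation}
W_{n,t}(x)=x_n-\sum_{\substack{k=0\\k\ne n}}^{2n+1}16^{|k-n|}\,t^{k-n}\,x_k .
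\label{W}
\end{equation}

\textbf{Result 1.} Every state in $\mathcal S_{n-1}$ satisfies $W_{n,t}(p)\le0$ and $W_{n,t}(b)\le0$ for all $t>0$. Light is therefore genuinely $n$-photon quantum non-Gaussian if
\begin{equation}
\exists\, t>0:\quad \frac{g^{(n)}}{n!}>\sum_{\substack{k=0\\k\ne n}}^{2n+1}16^{|k-n|}\,t^{k-n}\,\frac{g^{(k)}}{k!}.
\label{crit}
\end{equation}
A state that meets (\ref{crit}) keeps this property at every $T>0$.

The last two statements follow from the first because rescaling $x_k\to c^kx_k$ only rescales $t$ and the value of $W$. For $n=2$, the criterion reads
\begin{equation*}
\frac{g^{(2)}}2>\frac{256}{t^2}+\frac{16}{t}+\frac{8t}{3}g^{(3)}+\frac{32t^2}{3}g^{(4)}+\frac{512t^3}{15}g^{(5)}.
\end{equation*}

The form of (\ref{W}) is suggested by Pellet's theorem \cite{pellet}. If the term $c_nz^n$ of a power series outweighs all the others together on some circle, the series has $n$ zeros inside, one more than the stellar function of a state (\ref{core}) can have. That argument needs infinitely many coefficients. The new step is to show that the Gaussian factor of the stellar function lets the sum stop at $2n+1$, with a constant that does not grow with $n$.

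{\em Detection layout.---} Click detectors measure $g^{(k)}$ only approximately, so we also give a test that needs no approximation. The light is divided evenly among $N$ single-photon avalanche diodes (SPADs). Their common efficiency is counted as part of the loss. Let $P_k$ be the probability that $k$ prescribed SPADs all click, with $P_0=1$, and put $B_k=N^kP_k/k!$.

\textbf{Result 2.} For $N\ge2n+1$, the inequality
\begin{equation}
\exists\, t>0:\quad W_{n,t}(B)-(n+1)B_{n+1}>0
\label{click}
\end{equation}
certifies genuine $n$-photon quantum non-Gaussianity. If a state $\rho$ has $\Delta=W_{n,t}(b)>0$, then for $\rho_T$ the left side of (\ref{click}), evaluated at $t/T$, is at least
\begin{equation}
T^n\left[\Delta-2(n+1)\,T\,b_{n+1}\right].
\label{margin}
\end{equation}

Every state that meets (\ref{crit}) thus passes (\ref{click}) at all sufficiently small $T$. It passes at all $T\le1$ if $\Delta>2(n+1)b_{n+1}$. The validity of the test requires no knowledge of the efficiency or of the number of modes.

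{\em Results and analysis.---} Criterion (\ref{crit}) is met by all Fock states $|n\rangle$, and it tolerates a finite amount of noise in two common models.

(a) Take $n$ independent, identical single-photon sources in distinct modes, each with $g^{(j)}\le j!\,\gamma^{j-1}$ for all $j\geq2$. It suffices that $\gamma\le1/(3000\,n^2)$.

(b) Take $|n\rangle$, collected with efficiency $\eta$ and joined by independent Poissonian light of mean $\bar n$ in other modes. It suffices that $\bar n/\eta\le1/(2200\,n)$.

In both models, the stellar rank remains at least $n$ after any further loss.

The Supplementary information of Ref.~\cite{lachman} offers a direct comparison. It considers three copies of a photon with $p_1=0.22$ and $p_2=2.4\times10^{-6}$. On four SPADs this state gives $P_s\approx1.0\times10^{-3}$ and $P_e\approx3.3\times10^{-8}$. The approximate threshold of that work, $P_e<70.2\,P_s^3$, is passed by a factor of $2.1$. This factor falls as $T^5$ and is used up by $0.7$~dB of further loss. With seven SPADs, the same state passes (\ref{click}) at every $T>0$.

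The additional detectors cannot be spared.

\textbf{Result 3.} Let $1\le K\le2n$, and let $\rho$ have $b_K>0$. For all sufficiently small $T$, some single-mode state in $\mathcal S_{n-1}$ has exactly the click statistics of $\rho_T$ on a balanced $K$-channel detector. Some single-mode state in $\mathcal S_{n-1}$ also has the same $g^{(k)}$ as $\rho$ for all $k\le K$.

Any nonzero Poissonian background makes every $b_K$ positive. For such light, $2n+1$ is the smallest correlation order that can certify order $n$, and the smallest size of a balanced detector that can do so at arbitrary loss. The case $K=n+1$ shows that no better choice of thresholds could free the layout of Ref.~\cite{lachman} from its loss limit. There is no conflict with the two-detector test of Ref.~\cite{fiurasek25}, where the loss is calibrated and belongs to the trusted apparatus.

Loss still costs measurement time. Fix $0<\delta<1/2$. We call a test on $R$ independent runs conclusive if it accepts $\rho_T$ with probability at least $1-\delta$, and accepts each state in $\mathcal S_{n-1}$ with probability at most $\delta$.

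\textbf{Result 4.} Let $\rho$ meet (\ref{crit}). As $T\to0$, a conclusive test with $2n+1$ SPADs exists for $R=O(T^{-(2n+1)})$. Every conclusive test based on the total photon number of each run needs $R=\Omega(T^{-(2n+1)})$. If $\rho$ is single-mode and diagonal in the Fock basis, the lower bound holds for all quantum measurements, including collective ones.

This improves on Ref.~\cite{lachman} even for a perfect Fock state, whose $P_e$ vanishes. Any conclusive test that uses only the success and error events of that work needs $\Omega(T^{-3n})$ runs. The optimal exponent is smaller for every $n\ge2$.

{\em Outlook.---} The whole hierarchy of stellar ranks can thus be tested without regard to loss, and the resources needed at high loss are now known. The constant $16$ is not claimed to be optimal, and it makes the noise requirements strict. For $n=1$ the criterion of Ref.~\cite{hotter} is sharper, and at high transmission numerically optimized thresholds may accept states that ours miss. Dark counts act as Poissonian light in extra modes, so they cannot cause a false positive. They are not attenuated, however, and will limit the usable $T$ in practice. The best weights in (\ref{W}) remain to be found, and they would bring more sources within reach.

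\section{Supplementary information}

{\em A. Stellar functions and loss.---} A pure state of $M$ modes can be written as $F(\mathbf a^\dagger)|0\rangle$ with $F$ entire. Its squared norm is $\int|F|^2d\mu$, where $d\mu=\pi^{-M}e^{-|\mathbf z|^2}d^{2M}\mathbf z$. The states (\ref{core}) are exactly those with
\begin{equation}
F=Q\,e^{q},\qquad \deg Q\le n-1,
\label{form}
\end{equation}
where $Q$ is a polynomial and $q$ is a polynomial of degree at most two whose Hessian has operator norm below one \cite{chabaud20,mehraban}. Indeed, the functions $e^q$ describe the pure Gaussian states, and $U_G$ transforms the mode operators affinely.

A beam splitter with vacuum in its second port turns $F$ into $F(\sqrt T\,\mathbf z+\sqrt{1-T}\,\mathbf w)$. Tracing out $\mathbf w$ gives a mixture of these functions of $\mathbf z$ with respect to $d\mu(\mathbf w)$. Each nonzero one again has the form (\ref{form}). By linearity and continuity, loss maps $\mathcal S_{n-1}$ into itself. We will also use
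\begin{equation}
\frac{p_k(\rho_T)}{T^k}=\sum_{m\geq k}\binom mk(1-T)^{m-k}p_m\ \xrightarrow[T\to0]{}\ b_k,
\label{limit}
\end{equation}
which holds by monotone convergence.

{\em B. An inequality for Taylor coefficients.---}

\textbf{Lemma 1.} Let $f=Qe^q=\sum_kc_kz^k$, where $Q$ and $q$ are polynomials in one variable with $\deg Q\le n-1$ and $\deg q\le2$. Normalizability is not assumed. Then $W_{n,t}(|c|^2)\le0$ for all $t>0$.

\emph{Proof.} The class of such $f$ is invariant under $z\to rz$, which multiplies $|c_k|^2$ by $r^{2k}$. It therefore suffices to treat $t=4/3$. The claim is trivial if $c_n=0$, so we assume $c_n=1$ and $q(0)=0$. Write
\begin{equation*}
zq'=\alpha z+\beta z^2,\quad a=|\alpha|,\quad d=|\beta|,\quad \xi_j=c_{n+j}.
\end{equation*}
Sums over $j$ run through $-n\le j\le n+1$ with $j\neq0$, and Taylor coefficients of negative index are zero. We must show that
\begin{equation}
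\sum_j\omega_j|\xi_j|^2\ge1,\qquad
\omega_j=\begin{cases}12^{|j|},&j<0,\\(64/3)^j,&j>0.\end{cases}
\label{goal}
\end{equation}

\emph{Step 1: if $a+d\le n+2$, then $\sum_j|\xi_j|\ge1$.} Let $e^{-q}=\sum_kh_kz^k$. Then $h_0=1$ and $kh_k=-\alpha h_{k-1}-\beta h_{k-2}$. For $k\ge n+2$ this gives $|h_k|\le\max(|h_{k-1}|,|h_{k-2}|)$. Hence $|h_k|$ attains its maximum at some index $l$ with $0\le l\le n+1$. The coefficient of $z^{n+l}$ in $fe^{-q}=Q$ vanishes, so
\begin{equation*}
h_l=-\sum_j\xi_jh_{l-j}.
\end{equation*}
No term with $j>n+1$ is missing, because $l\le n+1$. Taking absolute values and dividing by $|h_l|\geq1$ proves the claim.

\emph{Step 2: if $|a-d|\ge n+2$, then $\sum_j(4/3)^{|j|}|\xi_j|\ge1$.} The polynomial $S=nQ-zQ'-zq'Q$ has degree at most $n+1$. Its coefficients are
\begin{equation}
S_l=(n-l)Q_l-\alpha Q_{l-1}-\beta Q_{l-2}.
\label{Sl}
\end{equation}
Let $\sigma=\max_l|S_l|$ and $\theta=\max_m|Q_m|>0$, and pick $m$ with $|Q_m|=\theta$. For $l\ge1$, the first term of (\ref{Sl}) has modulus at most $(n-1)\theta$. Taking $l=m+1$ if $a>d$, and $l=m+2$ otherwise, we obtain
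\begin{equation*}
\sigma\ge\big(|a-d|-(n-1)\big)\theta\ge3\theta .
\end{equation*}
Next, $Se^q=nf-zf'$, so $Sf=Q(nf-zf')$. For $0\le l\le n+1$, the coefficient of $z^{n+l}$ in this identity gives
\begin{equation*}
S_l=-\sum_j\xi_j\left(S_{l-j}+jQ_{l-j}\right).
\end{equation*}
Choosing $l$ with $|S_l|=\sigma$ yields $1\le\sum_j(1+|j|/3)|\xi_j|$. The claim follows from $1+|j|/3\le(4/3)^{|j|}$.

\emph{Step 3: one of the two steps applies on one of three circles.} Replacing $f$ by $r^{-n}f(rz)$ changes $(a,d,\xi_j)$ to $(ra,r^2d,r^j\xi_j)$. Let $\kappa=1+\sqrt2$, so that $2/\kappa+1/\kappa^2=1$. Then
\begin{equation*}
\frac a\kappa+\frac d{\kappa^2}=\frac2\kappa\,(a-d)+\frac1{\kappa^2}\,(\kappa^2d-\kappa a).
\end{equation*}
If the left side is at most $n+2$, Step 1 applies with $r=1/\kappa$. Otherwise, since the right side is a convex combination, one of its two brackets exceeds $n+2$. Step 2 then applies with $r=1$ or with $r=\kappa$. Thus $\sum_jA_j|\xi_j|\ge1$ for at least one of
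\begin{equation*}
A_j=\kappa^{-j},\qquad A_j=(4/3)^{|j|},\qquad A_j=(4/3)^{|j|}\kappa^j .
\end{equation*}

\emph{Step 4.} By the Cauchy--Schwarz inequality, (\ref{goal}) follows if $\sum_jA_j^2/\omega_j\le1$ in all three cases. The terms are $x^{|j|}$ for $j<0$ and $y^j$ for $j>0$, where $(x,y)$ is respectively
\begin{equation*}
\Big(\frac{\kappa^2}{12},\frac{3}{64\kappa^2}\Big),\quad\Big(\frac4{27},\frac1{12}\Big),\quad\Big(\frac{4}{27\kappa^2},\frac{\kappa^2}{12}\Big).
\end{equation*}
With $\kappa^2=3+2\sqrt2$, the quantity $x/(1-x)+y/(1-y)$ is below $0.96$, $0.27$ and $0.98$ in the three cases. \hfill$\square$

{\em C. Proof of Result 1.---} Let $F$ be a normalized function of the form (\ref{form}), and let $F_k$ be its homogeneous part of degree $k$. Then $p_k=\int|F_k|^2d\mu$. For fixed $\mathbf u\in\mathbb C^M$, the function
\begin{equation*}
z\mapsto F(z\mathbf u)=\sum_kF_k(\mathbf u)\,z^k
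\end{equation*}
satisfies the hypothesis of Lemma 1. Integrating the conclusion of the lemma over $d\mu(\mathbf u)$ gives $W_{n,t}(p)\le0$. This functional is linear and bounded, so the inequality extends to all of $\mathcal S_{n-1}$.

If $\rho\in\mathcal S_{n-1}$, then also $\rho_T\in\mathcal S_{n-1}$, and therefore $T^{-n}W_{n,t/T}(p(\rho_T))\le0$. By (\ref{limit}), the left side tends to $W_{n,t}(b)$ as $T\to0$. \hfill$\square$

{\em D. Proof of Result 2.---} A balanced splitter sends the photons to the $N$ SPADs independently and uniformly. Hence $P_k=\sum_mC_{k,m}p_m$, where $C_{k,m}$ is the probability that $m$ photons fire $k$ prescribed SPADs. We have $C_{k,k}=k!/N^k$, and the union bound gives $C_{k,m}\le\binom mkk!/N^k$. Thus
\begin{equation}
p_k\le B_k\le b_k .
\label{sandwich}
\end{equation}

We claim that $C_{n,m}\le NC_{n+1,m}$ for $m>n$. Label the photons, and take an assignment that fires SPADs $1,\dots,n$. Mark the lowest-labeled photon in each of these SPADs, and move the lowest-labeled unmarked photon to SPAD $n+1$. The new assignment fires SPADs $1,\dots,n+1$ and has the same marked photons, so it determines which photon was moved. That photon had at most $N$ possible origins. The map is therefore at most $N$-to-one, which proves the claim.

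It follows that $P_n-NP_{n+1}\le C_{n,n}p_n$, that is, $B_n-(n+1)B_{n+1}\le p_n$. Together with (\ref{sandwich}), this gives
\begin{equation*}
W_{n,t}(B)-(n+1)B_{n+1}\le W_{n,t}(p).
\end{equation*}
The right side is nonpositive on $\mathcal S_{n-1}$, which proves the validity of (\ref{click}).

For $\rho_T$, Eq.~(\ref{sandwich}) gives $B_k\le T^kb_k$. The number $\binom mn-(n+1)\binom m{n+1}=\binom mn(n+1-m)$ equals one for $m=n$ and is nonpositive for all other $m$. Hence
\begin{equation*}
B_n\ge p_n(\rho_T)\ge T^nb_n-(n+1)T^{n+1}b_{n+1}.
\end{equation*}
Substituting these bounds into (\ref{click}) at $t/T$ gives (\ref{margin}). \hfill$\square$

{\em E. Noise models.---} Put $\Phi(s)=s^{-n}\sum_kb_ks^k$. For Laurent series, the norm $\|\sum_jx_js^j\|=\sum_j16^{|j|}t^j|x_j|$ is submultiplicative, and
\begin{equation*}
W_{n,t}(b)\ge2b_n-\|\Phi\| .
\end{equation*}
The generating functions $\sum_kb_ks^k$ of independent inputs multiply. We rescale $s$ so that each signal photon has unit mean, which gives $b_n\ge1$. It then suffices to show that $\|\Phi\|<2$.

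In model (a), take $t=\gamma^{-1/2}$ and $u=16\sqrt\gamma\le0.3/n$. Each source contributes the factor $s^{-1}+1+\sum_{j\ge2}g^{(j)}s^{j-1}/j!$, so
\begin{equation*}
\|\Phi\|\le\Big(1+u+\frac u{1-u}\Big)^n .
\end{equation*}
This is below $1.73$ for $n=1$. For $n\ge2$ it is at most $\exp(0.3+0.3/0.85)<2$.

In model (b), $\Phi=(1+1/s)^ne^{\nu s}$ with $\nu=\bar n/\eta$. The choice $t=\sqrt{n/\nu}$ gives $\|\Phi\|\le e^{32\sqrt{n\nu}}$, which is below $2$ for $n\nu\le1/2200$. For the Fock state, $\nu=0$ and any large $t$ works.

In the three-photon example, each copy has mean $\bar m=p_1+2p_2$ and $\gamma=p_2/\bar m^2<5\times10^{-5}$, and no higher moments. Hence $u<0.1132$ and $\|\Phi\|\le(1+2u)^3<1.85$. In the original scale, $\Delta>0.15\,\bar m^3$, while $8b_4=24\gamma(1+\gamma)\bar m^4<0.002\,\bar m^3$. So (\ref{margin}) is positive for all $T\le1$.

{\em F. States that imitate attenuated light.---}

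\textbf{Lemma 2.} For each $0\le k\le2n$, there is a function $f_k$ as in Lemma 1 with $c_k\ne0$ and $c_j=0$ for $k<j\le2n$.

\emph{Proof.} For $k<n$, take $z^k$. For $k>n$, take
\begin{equation*}
f_k=\prod_{i=k+1}^{2n}\Big(z\frac d{dz}-i\Big)\,e^z .
\end{equation*}
It is $e^z$ times a polynomial of degree $2n-k\le n-1$, and its coefficients are $c_j=\prod_i(j-i)/j!$.

For $k=n$, let $q=xz+z^2/2$ and $e^q=\sum_mH_m(x)z^m$. Each $H_m$ is a polynomial with leading term $x^m/m!$. The conditions $c_{n+1}=\dots=c_{2n}=0$ are $n$ linear equations for the $n$ coefficients of $Q$. Their determinant is
\begin{equation*}
D(x)=\det\big[H_{n+i-j}(x)\big]_{1\le i\le n,\ 0\le j\le n-1}.
\end{equation*}
This is a generalized Hermite polynomial \cite{noumi}, although we need none of that theory. Its coefficient of $x^{n(n+1)}$ is $\det[1/(n+i-j)!]$. That number is nonzero. Otherwise a nonzero polynomial $\sum_{j<n}y_j\,m(m-1)\cdots(m-j+1)$ in $m$, of degree below $n$, would vanish at the $n$ points $m=n+1,\dots,2n$. So $D$ has a complex root, and at that root a solution $Q\ne0$ exists.

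Suppose that $c_n=0$ as well. Then $f=Qe^q=P+O(z^{2n+1})$ for a polynomial $P$ of degree below $n$. Here $P\ne0$, because $f$ vanishes at the origin to order less than $n$. From $Qf'=(Q'+q'Q)f$ we get
\begin{equation*}
QP'-Q'P-(x+z)QP=O(z^{2n}).
\end{equation*}
The left side is a nonzero polynomial of degree $\deg P+\deg Q+1\le2n-1$. This is a contradiction. \hfill$\square$

\emph{Proof of Result 3.} Since $b_K>0$, all of $b_0,\dots,b_K$ are positive. Let $v_{jk}=j!\,|c_j(f_k)|^2$. Replace each $f_k(z)$ by a multiple of $f_k(Lz)$, chosen so that $v_{kk}=1$. The matrix $v=(v_{jk})_{j,k\le K}$ is triangular and tends to the identity as $L\to\infty$. Fix $L$ so large that all entries of $v^{-1}b$ are positive.

For small $T$, the function $f_k(\sqrt Tz)$ has the form (\ref{form}). Let $\tau_k$ be the corresponding unnormalized state, averaged over its phase. Its weight on $j$ photons is $v_{jk}T^j$. Let $O_0$ be the trace. For $1\le j\le K$, let $O_j$ be one of $p_j$, $b_j$, or $B_j$ with $N=K$. In each case $p_j\le O_j\le b_j$. By (\ref{limit}) and the convergence of $\sum_jv_{jk}T^j$ near $T=0$,
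\begin{equation*}
T^{-j}O_j(\rho_T)\to b_j,\qquad T^{-j}O_j(\tau_k)\to v_{jk}.
\end{equation*}
For small $T$, the linear system
\begin{equation}
\sum_{k=0}^K\lambda_k\,O_j(\tau_k)=O_j(\rho_T),\qquad 0\le j\le K,
\label{system}
\end{equation}
therefore has a solution $\lambda$ that tends to $v^{-1}b$. This solution is positive and bounded. The equation for $j=0$ makes $\sigma_T=\sum_k\lambda_k\tau_k$ a normalized state in $\mathcal S_{n-1}$.

With $O_j=B_j$, this state reproduces $P_1,\dots,P_K$, which determine the click statistics by inclusion--exclusion. With $O_j=b_j$, it reproduces the correlation functions up to order $K$. \hfill$\square$

{\em G. Proof of Result 4.---} For the lower bound, let $K$ be the largest index not exceeding $2n$ with $b_K>0$, and solve (\ref{system}) with $O_j=p_j$. The photon-number distributions of $\sigma_T$ and $\rho_T$ agree for $1\le j\le K$. Both vanish for $K<j\le2n$, by Lemma 2 and the choice of $K$. The weight above $2n$ is $O(T^{2n+1})$ for $\sigma_T$, and at most $T^{2n+1}b_{2n+1}$ for $\rho_T$. The total variation distance between the two distributions is therefore $O(T^{2n+1})$. For a single-mode Fock-diagonal $\rho$, this is also the trace distance between the states. Over $R$ runs the distance grows by at most a factor $R$, and a conclusive test requires it to reach $1-2\delta$. Hence $R=\Omega(T^{-(2n+1)})$.

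For the upper bound, we use a product test of the kind familiar from Bell experiments \cite{zhang}. Fix $t$ with $\Delta=W_{n,t}(b)>0$, and take $N=2n+1$. In one run, let $\hat B_k=N^k/k!$ if SPADs $1,\dots,k$ all click, and $\hat B_k=0$ otherwise. Put
\begin{equation*}
X=T^{-n}\big[W_{n,t/T}(\hat B)-(n+1)\hat B_{n+1}\big].
\end{equation*}
By Result 2, $\langle X\rangle\le0$ on $\mathcal S_{n-1}$, while $\langle X\rangle\ge\Delta/2$ on $\rho_T$ for small $T$. The variable $X$ is a combination of the $T^{-k}\hat B_k$, $k\le2n+1$, with bounded coefficients. Since $B_k\le T^kb_k$ on $\rho_T$, there is a constant $C$, independent of $T$, such that
\begin{equation*}
|X|\le CT^{-(2n+1)},\qquad\langle X^2\rangle_{\rho_T}\le CT^{-(2n+1)}.
\end{equation*}
Set $\zeta=\min(1/2,\Delta/4)\,T^{2n+1}/C$, and accept if $\prod_{i=1}^R(1+\zeta X_i)\ge1/\delta$.

On $\mathcal S_{n-1}$ the product is positive and has mean at most one. Markov's inequality then bounds the probability of acceptance by $\delta$. This remains true if the value of $T$ used in the test is wrong.

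On $\rho_T$, let $Y=\ln(1+\zeta X)$. For $|y|\le1/2$ we have $\ln(1+y)\ge y-y^2$ and $|\ln(1+y)|\le2|y|$. Hence $\langle Y\rangle\ge\zeta\Delta/4$ and $\langle Y^2\rangle\le\zeta\Delta$. Take $R\ge64/(\delta\zeta\Delta)$, so that $\ln(1/\delta)\le R\zeta\Delta/8$. By Chebyshev's inequality, the probability of rejection is at most $64/(R\zeta\Delta)\le\delta$. Thus $R=O(T^{-(2n+1)})$ runs suffice. \hfill$\square$

It remains to justify the bound $\Omega(T^{-3n})$ for the events of Ref.~\cite{lachman}. We use the states behind the approximate thresholds of that work, in the form
\begin{equation*}
z^{n-1}e^{\epsilon z-\epsilon^2z^2/2}=z^{n-1}\Big(1+\epsilon z-\frac{\epsilon^3z^3}{3}+\dots\Big).
\end{equation*}
For small $\epsilon$ they lie in $\mathcal S_{n-1}$ and have $p_n=n\epsilon^2+O(\epsilon^4)$, $p_{n+1}=0$ and weight $O(\epsilon^6)$ above $n+1$ photons. The attenuated state $|n\rangle$ has $P_s=C_{n,n}T^n$ and $P_e=0$. By continuity, some $\epsilon$ with $\epsilon^2\sim T^n/n$ matches this $P_s$ exactly, and it gives $P_e=O(T^{3n})$. The two distributions of success and error events are then within $O(T^{3n})$ of each other, and the bound follows as above.

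\end{document}
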